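\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\vnorm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\cS}{\mathcal{S}_{\rho,m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tB}{\widetilde{B}}
\DeclareMathOperator{\dist}{dist}
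\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{The Sample Complexity of Noninteractive Simulation from Gaussian Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two players observe the two halves of $n$ independent pairs of standard Gaussians with correlation $\rho$. Each outputs an element of $\{1,\ldots,m\}$, and they do not communicate. How large must $n$ be before further samples stop enlarging the set of joint distributions they can produce?

Heilman and Tarter showed that $m^{2}-1$ samples suffice. We show that, for every $0<|\rho|<1$ and $m\geq7$, the answer lies between $(m-5)^{2}$ and $m^{2}-2$. So it is $m^{2}-O(m)$, and both the exponent and the leading constant are determined. The upper bound needs no private randomness. The lower bound holds even if each probability only has to be correct up to a fixed factor.

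If an error $\epsilon$ in total variation is allowed, we show that $O(\epsilon^{-2}\log^{2}m)$ samples suffice, uniformly in $\rho$. Earlier bounds grew at least quadratically in $m$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{secintro}

Let $(X,Y)$ be a pair of real random variables, called the source, and let $(X_{1},Y_{1}),(X_{2},Y_{2}),\ldots$ be independent copies of it. Player A sees $X_{1},\ldots,X_{n}$, player B sees $Y_{1},\ldots,Y_{n}$, and each has private randomness. They cannot communicate, and each must name an element of $\{1,\ldots,m\}$. The noninteractive simulation problem, which goes back to Witsenhausen \cite{wits75}, asks which joint distributions their two answers can have. If $X$ and $Y$ are independent, only product distributions occur. If $X=Y$ has no atoms, one sample produces every distribution. For other sources, maximal correlation and hypercontractivity give necessary conditions \cite{kamath16}, but no general description is known.

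Correlated Gaussians are the basic case, since the decidability results for finite sources pass through them \cite{ghazi16,de18,ghazi18}. For $m=2$, Borell's inequality \cite{borell85} implies that one Gaussian sample is as good as any number of them. For $m\geq3$ it is not obvious that any finite number is enough. Heilman and Tarter \cite{ht22} proved that $m^{2}-1$ samples are enough, or $m^{2}$ if the players are deterministic. For several related optimization problems the optimal dimension is at most linear in $m$, so one might hope to replace $m^{2}$ by $O(m)$.

In this work we lower both bounds to $m^{2}-2$, and we prove that at most $O(m)$ further samples can be saved: some distributions that can be simulated need $(m-5)^{2}$ samples. We also show that this quadratic growth comes from very unlikely outputs. For a fixed error in total variation, $O(\log^{2}m)$ samples suffice.

\subsection{More Detailed Introduction}

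All sets and functions are Borel measurable, and logarithms are natural. Let $\gamma_{n}$ be the standard Gaussian measure on $\R^{n}$. We write $\ip{\cdot}{\cdot}$ and $\vnorm{\cdot}$ for the Euclidean inner product and norm of vectors or matrices, and $\vnorm{C}_{1}=\sum_{i,j}|C_{ij}|$. Let
$$\Delta_{m}=\Big\{p\in[0,1]^{m}\colon\sum_{i=1}^{m}p_{i}=1\Big\},$$
and let $\cF_{n}$ be the set of functions $f\colon\R^{n}\to\Delta_{m}$. A player who uses $f\in\cF_{n}$ and sees $x$ outputs $i$ with probability $f_{i}(x)$. For $\rho\in(-1,1)$, the \textbf{Ornstein-Uhlenbeck operator}
$$T_{\rho}f(x)=\int_{\R^{n}}f\big(\rho x+\sqrt{1-\rho^{2}}\,z\big)\,\d\gamma_{n}(z)$$
acts on vector-valued functions coordinatewise. For bounded $f,g\colon\R^{n}\to\R^{m}$, put
$$C_{\rho}(f,g)=\Big(\int_{\R^{n}}f_{i}\,T_{\rho}g_{j}\,\d\gamma_{n}\Big)_{1\leq i,j\leq m}.$$
If $f,g\in\cF_{n}$, this is the joint distribution of the two outputs when the players see $\rho$-correlated standard Gaussian vectors in $\R^{n}$.

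\begin{definition}[\textbf{Simulation Region and Sample Complexity}]
Let
$$\cS(n)=\{C_{\rho}(f,g)\colon f,g\in\cF_{n}\},\qquad\cS(\infty)=\overline{\textstyle\bigcup_{n\geq1}\cS(n)}.$$
The sets $\cS(n)$ increase with $n$. For $\epsilon\geq0$, let $N_{\rho,m}(\epsilon)$ be the least $n$ such that for every $C\in\cS(\infty)$ there is $C'\in\cS(n)$ with $\frac{1}{2}\vnorm{C-C'}_{1}\leq\epsilon$.
\end{definition}

The following is a quantitative form of \cite[Problem 1.5]{ht22}, which originates in \cite{de18,ghazi18}.

\begin{prob}[\textbf{Sample Complexity, Gaussian Sources}]\label{prob1}
Determine $N_{\rho,m}(\epsilon)$. In particular, find the least $n=N_{\rho,m}(0)$ with $\cS(n)=\cS(\infty)$.
\end{prob}

\subsection{Previous Related Work}

De, Mossel and Neeman \cite{de17,de18} gave the first computable bound on $N_{\rho,m}(\epsilon)$ for $\epsilon>0$. Ghazi, Kamath and Raghavendra \cite{ghazi18} improved it to $\exp(\mathrm{poly}(m,\frac{1}{1-|\rho|},\frac{1}{\epsilon}))$ using a normalized random projection. Wang \cite{wang26} recently proved a polynomial bound for finite sources. The Gaussian part of his protocols is also obtained by projection, and it has dimension $O((m^{2}/\epsilon)^{4})$, with a constant depending on the source.

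The bound $N_{\rho,m}(0)\leq m^{2}-1$ is \cite[Corollary 1.10]{ht22}. Its proof takes the second variation of an optimal pair of partitions under translations. That idea comes from Gaussian isoperimetry \cite{mcgonagle15,barchiesi17,milman22}. It was brought to noise stability in \cite{ht20}, where maximizers of $\sum_{i}C_{\rho}(f,g)_{ii}$ with prescribed marginals are shown to have dimension at most $2m-2$. See \cite{hwang21,heilman22} for further uses of it. Such results about linear functions do not decide Problem \ref{prob1}, because $\cS(n)$ is not convex. We know of no earlier superlinear lower bound on $N_{\rho,m}(0)$.

\subsection{Outline of the Proofs}

For the upper bound we use the translation argument of \cite{ht20,ht22}, with two changes. First, we add a small entropy term to the quantity being optimized. The optimizers are then smooth functions, and no regularity theory for their interfaces is needed. Second, we optimize along a ray in $\cS(n)$. Only the $m^{2}-2$ directions transverse to the ray have to be constrained.

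For the lower bound we arrange that almost every entry of the target matrix forces its own direction in space. Each player has $k=m-5$ main symbols, which are output very rarely. In the large deviation limit, the $k^{2}$ entries that pair two main symbols force any protocol to single out $k^{2}$ unit vectors. The players must answer on every input, and this lets us use four auxiliary symbols per player to keep these vectors apart. We obtain upper bounds on all of their inner products. One more symbol per player turns these bounds into equalities, by a sum of squares argument of the kind used in rigidity theory \cite{connelly82}. The resulting Gram matrix is nonsingular.

For approximate simulation we use the projection of \cite{ghazi18}. The new point is to bound the error in each entry relative to the size of that entry, by hypercontractivity. The total error is then controlled by the entropy of the target instead of its number of entries.

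\subsection{Our Contribution}

\begin{theorem}[\textbf{Dimension Reduction}]\label{thmupper}
Let $-1<\rho<1$ and $m\geq2$. Then $\cS(\infty)=\cS(m^{2}-2)$. Moreover, for each $C\in\cS(\infty)$ there are partitions $\Omega_{1},\ldots,\Omega_{m}$ and $\Omega_{1}',\ldots,\Omega_{m}'$ of $\R^{m^{2}-2}$ such that
$$C_{ij}=\int1_{\Omega_{i}}\,T_{\rho}1_{\Omega_{j}'}\,\d\gamma_{m^{2}-2},\qquad\forall\,1\leq i,j\leq m.$$
\end{theorem}

\begin{theorem}[\textbf{Main Theorem, Matching Lower Bound}]\label{thmlower}
Let $0<|\rho|<1$, $m\geq7$ and $\lambda\geq1$. There is $C\in\cS((m-5)^{2})$ such that no $C'\in\cS((m-5)^{2}-1)$ satisfies
\begin{equation}\label{multapprox}
\lambda^{-1}C_{ij}\leq C_{ij}'\leq\lambda C_{ij},\qquad\forall\,1\leq i,j\leq m.
\end{equation}
\end{theorem}

Taking $\lambda=1$ and combining the two theorems gives the following.

\begin{cor}[\textbf{Exact Sample Complexity}]\label{cormain}
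For all $0<|\rho|<1$ and $m\geq7$,
$$(m-5)^{2}\leq N_{\rho,m}(0)\leq m^{2}-2.$$
In particular $N_{\rho,m}(0)/m^{2}\to1$ as $m\to\infty$, uniformly over $0<|\rho|<1$.
\end{cor}

\begin{theorem}[\textbf{Approximate Sample Complexity}]\label{thmapprox}
There is an absolute constant $K$ with the following property. For all $-1<\rho<1$, $m\geq2$, $d\geq1$ and $C\in\cS(\infty)$, there is $C'\in\cS(d)$ with
$$\vnorm{C-C'}_{1}\leq K\,\frac{\log m}{\sqrt{d}}.$$
Consequently $N_{\rho,m}(\epsilon)=O(\epsilon^{-2}\log^{2}m)$ for $0<\epsilon<1$, uniformly in $\rho$.
\end{theorem}

So the exhaustive search in \cite[Section 1.4.1]{ht22} can be carried out in dimension $O(\epsilon^{-2}\log^{2}m)$ whenever this is smaller than $m^{2}-2$.

\begin{remark}
Theorem \ref{thmupper} asserts that low-dimensional partitions exist. The statement of \cite[Theorem 1.8]{ht22} concerns \emph{all} pairs of partitions whose matrix lies on the boundary of $\cS(n)$, and such a statement needs a nondegeneracy assumption. Indeed, let $\rho>0$ and $m\geq3$, let $\Omega_{1}=\Omega_{1}'$ be a half space, and divide its complement arbitrarily among the other cells. The resulting matrix is on the boundary, by Borell's inequality. Our proofs do not use the results of \cite{ht22}.
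\end{remark}

\begin{remark}
Two gaps remain. We do not determine the $O(m)$ term in Corollary \ref{cormain}. We also do not know whether $\log^{2}m$ can be replaced by $\log m$ in the bound on $N_{\rho,m}(\epsilon)$. For fixed $\rho\neq0$ and small enough $\epsilon$, at least a constant multiple of $\log m$ samples is needed. Indeed, $d$ samples give outputs with mutual information at most $-\frac{d}{2}\log(1-\rho^{2})$. The signs of $\lfloor\log_{2}m\rfloor$ samples have mutual information of order $\log m$, and an error $\epsilon$ changes it by $O(\epsilon\log m+1)$.
\end{remark}

Replacing $g(y)$ by $g(-y)$ shows that $\mathcal{S}_{-\rho,m}(n)=\cS(n)$. If $\rho=0$, then $\cS(\infty)$ consists of product distributions, and Theorems \ref{thmupper} and \ref{thmapprox} are immediate. So we assume $0<\rho<1$ from now on.

\section{Existence and Regularity}\label{secexist}

For $p\in\Delta_{m}$ let $h(p)=-\sum_{i}p_{i}\log p_{i}$. For $f\in\cF_{n}$ let
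$$\cH(f)=\int_{\R^{n}}h(f)\,\d\gamma_{n}\in[0,\log m].$$

\begin{prob}[\textbf{Entropy-Regularized Maximization}]\label{prob2}
Fix $D,Z\in\R^{m\times m}$, an orthogonal projection $P$ on the space $\R^{m\times m}$, and $\tau>0$. Put
$$\Phi(C)=\ip{D}{C}-\frac{1}{2\tau}\vnorm{P(C-Z)}^{2}.$$
Find $f,g\in\cF_{n}$ that maximize $J(f,g)=\Phi(C_{\rho}(f,g))+\tau\cH(f)+\tau\cH(g)$.
\end{prob}

\begin{lemma}[\textbf{Existence of a Maximizer}]\label{lemexist}
The set $\cS(n)$ is compact, and Problem \ref{prob2} has a maximizer.
\end{lemma}
\begin{proof}
The set $\cF_{n}$ is bounded, closed and convex in $L_{2}(\gamma_{n};\R^{m})$, so it is weakly sequentially compact. The operator $T_{\rho}$ is compact, since its eigenvalues $1,\rho,\rho^{2},\ldots$ have finite multiplicity. Hence $C_{\rho}$ is jointly continuous along weakly convergent sequences. The functional $\cH$ is concave and norm continuous on $\cF_{n}$, so it is weakly upper semicontinuous. Both claims follow.
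\end{proof}

Let $(f,g)$ be a maximizer. Put $C=C_{\rho}(f,g)$ and $R=D-\tau^{-1}P(C-Z)$. For every matrix $E$,
\begin{equation}\label{taylor}
\Phi(C+E)=\Phi(C)+\ip{R}{E}-\frac{1}{2\tau}\vnorm{PE}^{2}.
\end{equation}

\begin{lemma}[\textbf{First Variation and Regularity}]\label{lemreg}
Let $u=R\,T_{\rho}g$ and $u'=R^{\top}T_{\rho}f$. After changing $f$ and $g$ on a null set,
\begin{equation}\label{gibbs}
f_{i}=\frac{e^{u_{i}/\tau}}{\sum_{l}e^{u_{l}/\tau}},\qquad g_{j}=\frac{e^{u_{j}'/\tau}}{\sum_{l}e^{u_{l}'/\tau}},\qquad\forall\,1\leq i,j\leq m.
\end{equation}
In particular, $f$ and $g$ are smooth with bounded derivatives, and their coordinates are bounded below by a positive constant.
\end{lemma}
\begin{proof}
Let $\widetilde{f}\in\cF_{n}$ and $0<t<1$. By \eqref{taylor} and the concavity of $\cH$,
$$0\geq J(f+t(\widetilde{f}-f),g)-J(f,g)\geq t\Big(\int\ip{\widetilde{f}-f}{u}\,\d\gamma_{n}+\tau\cH(\widetilde{f})-\tau\cH(f)\Big)-O(t^{2}).$$
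Divide by $t$ and let $t\to0$. We see that $f$ maximizes $\int(\ip{f}{u}+\tau h(f))\,\d\gamma_{n}$, with $u$ held fixed. For each $x$, the unique maximizer of $\ip{p}{u(x)}+\tau h(p)$ over $p\in\Delta_{m}$ has $p_{i}$ proportional to $e^{u_{i}(x)/\tau}$. This proves \eqref{gibbs} for $f$. The argument for $g$ is the same, since $T_{\rho}$ is self-adjoint. Finally, $T_{\rho}$ maps bounded functions to bounded smooth functions with bounded derivatives.
\end{proof}

\section{Second Variation and Dimension Reduction}\label{secsecond}

Let $f,g,R$ be as in Lemma \ref{lemreg}. For $v\in\R^{n}$, let $\partial_{v}$ be the derivative in the direction $v$, and put
$$\cI_{v}(f)=\int\sum_{i=1}^{m}\frac{(\partial_{v}f_{i})^{2}}{f_{i}}\,\d\gamma_{n},\qquad M(v)=C_{\rho}(\partial_{v}f,g)+C_{\rho}(f,\partial_{v}g).$$
The next identity is the smooth counterpart of \cite[Lemma 4.3]{ht22}.

\begin{lemma}[\textbf{Key Identity for Translations}]\label{lemkey}
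For all $v\in\R^{n}$,
$$\tau\cI_{v}(f)=\tau\cI_{v}(g)=\rho\,\ip{R}{C_{\rho}(\partial_{v}f,\partial_{v}g)}.$$
\end{lemma}
\begin{proof}
By \eqref{gibbs}, the function $\tau\,\partial_{v}f_{i}/f_{i}-\partial_{v}u_{i}$ does not depend on $i$. Multiply it by $\partial_{v}f_{i}$ and sum over $i$. Since $\sum_{i}\partial_{v}f_{i}=0$ and $\partial_{v}T_{\rho}g=\rho T_{\rho}\partial_{v}g$, we get
$$\tau\sum_{i=1}^{m}\frac{(\partial_{v}f_{i})^{2}}{f_{i}}=\ip{\partial_{v}f}{\partial_{v}u}=\rho\,\ip{\partial_{v}f}{R\,T_{\rho}\partial_{v}g}.$$
Now integrate. The same argument applies to $g$.
\end{proof}

\begin{lemma}[\textbf{Maximizers are Low-Dimensional}]\label{lemlow}
There is a subspace of $\R^{n}$, of codimension at most $\operatorname{rank}P$, along which $f$ and $g$ are both constant.
\end{lemma}
\begin{proof}
By Lemma \ref{lemreg}, $f_{s}=f+s\,\partial_{v}f$ and $g_{s}=g+s\,\partial_{v}g$ belong to $\cF_{n}$ for small $|s|$, and $s\mapsto J(f_{s},g_{s})$ is smooth near $0$. By bilinearity,
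$$C_{\rho}(f_{s},g_{s})=C+sM(v)+s^{2}C_{\rho}(\partial_{v}f,\partial_{v}g).$$
Using \eqref{taylor}, the coefficient of $s^{2}$ in the Taylor expansion of $J(f_{s},g_{s})$ is
$$\ip{R}{C_{\rho}(\partial_{v}f,\partial_{v}g)}-\frac{1}{2\tau}\vnorm{PM(v)}^{2}-\frac{\tau}{2}\big(\cI_{v}(f)+\cI_{v}(g)\big).$$
It is at most zero, since $s=0$ is a maximum. By Lemma \ref{lemkey}, this says
$$\Big(\frac{1}{\rho}-1\Big)\tau^{2}\big(\cI_{v}(f)+\cI_{v}(g)\big)\leq\vnorm{PM(v)}^{2}.$$
So $\partial_{v}f=\partial_{v}g=0$ for every $v$ in the kernel of the linear map $v\mapsto PM(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmupper}]
Let $n\geq m^{2}-2$ and $C_{0}\in\cS(n)$. Let $a,b\in\Delta_{m}$ be the marginals of $C_{0}$, and put $D=C_{0}-ab^{\top}$. The rows and columns of $D$ sum to zero. If $D=0$, constant functions produce $C_{0}$, so assume $D\neq0$. By compactness there is a largest $t_{*}\geq1$ such that
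$$Z:=ab^{\top}+t_{*}D\in\cS(n).$$
Let $P$ be the orthogonal projection onto the matrices that are orthogonal both to $D$ and to the all ones matrix. Its rank is $m^{2}-2$.

For each $\tau>0$ choose a maximizer of Problem \ref{prob2}, and let $C^{\tau}$ be its matrix. By Lemma \ref{lemlow} and rotation invariance, $C^{\tau}\in\cS(m^{2}-2)$. Comparing the maximizer with a pair that produces $Z$ gives
$$\ip{D}{C^{\tau}}-\frac{1}{2\tau}\vnorm{P(C^{\tau}-Z)}^{2}\geq\ip{D}{Z}-2\tau\log m.$$
Let $C^{*}\in\cS(m^{2}-2)$ be a limit point of $C^{\tau}$ as $\tau\to0$. Then $P(C^{*}-Z)=0$ and $\ip{D}{C^{*}}\geq\ip{D}{Z}$. The entries of $C^{*}-Z$ sum to zero, so $C^{*}=Z+tD$ for some $t\geq0$. The choice of $t_{*}$ forces $t=0$. Hence $Z=C_{\rho}(f,g)$ for some $f,g\in\cF_{m^{2}-2}$. Since $Z$ has marginals $a$ and $b$, the means of $f$ and $g$ are $a$ and $b$. Therefore
$$C_{\rho}\big(t_{*}^{-1}f+(1-t_{*}^{-1})a,\,g\big)=t_{*}^{-1}Z+(1-t_{*}^{-1})ab^{\top}=C_{0}.$$
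We have shown that $\cS(n)=\cS(m^{2}-2)$ for all $n\geq m^{2}-2$. This set is compact, so it equals $\cS(\infty)$.

To obtain partitions we use the theorem of Dvoretzky, Wald and Wolfowitz \cite{dww51}. It states that, given an atomless finite measure $\mu$, finitely many integrable functions $\varphi_{j}$, and a $\Delta_{m}$-valued function $f$, there is a partition $\Omega_{1},\ldots,\Omega_{m}$ with $\int_{\Omega_{i}}\varphi_{j}\,\d\mu=\int f_{i}\varphi_{j}\,\d\mu$ for all $i,j$. Apply it to $f$ with $\varphi_{j}=T_{\rho}g_{j}$, and then to $g$ with the functions $T_{\rho}1_{\Omega_{i}}$. Neither step changes the matrix.
\end{proof}

\section{Large Deviations of Protocols}\label{secld}

For vectors $x,y$ of the same dimension (including real numbers), define
$$I(x,y)=\frac{\vnorm{x}^{2}+\vnorm{y}^{2}-2\rho\ip{x}{y}}{2(1-\rho^{2})}.$$
This positive definite quadratic form is symmetric in $x$ and $y$, and
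\begin{align}
I(x,y)&=\frac{\vnorm{x}^{2}}{2}+\frac{\vnorm{y-\rho x}^{2}}{2(1-\rho^{2})},\label{I1}\\
I(x,y)&=\frac{\vnorm{x}^{2}+\vnorm{y}^{2}}{2(1+\rho)}+\frac{\rho\vnorm{x-y}^{2}}{2(1-\rho^{2})}.\label{I2}
\end{align}
Let $X,Y$ be $\rho$-correlated standard Gaussian vectors in $\R^{n}$. Then $(X/L,Y/L)$ has density $\mathrm{const}\cdot L^{2n}e^{-L^{2}I}$. Also $2I(X,Y)$ is a chi-square variable, so for fixed $c$ and $n$,
\begin{equation}\label{tail}
\P\big(I(X/L,Y/L)\geq c\big)\leq e^{-cL^{2}+o(L^{2})},\qquad L\to\infty.
\end{equation}

The next lemma turns a bound on the number of samples into a geometric statement. Its proof is the standard compactness argument of large deviation theory \cite[Chapter 4]{dembo98}. In this section and the next, $a$ and $b$ denote output symbols.

\begin{lemma}[\textbf{Transfer of Exponents}]\label{lemtransfer}
Let $N,n\geq1$ and $\lambda\geq1$. Suppose that for every $C\in\cS(N)$ there is $C'\in\cS(n)$ satisfying \eqref{multapprox}. Let $(A_{a})$ and $(B_{b})$ be two covers of $\R^{N}$, each by $m$ nonempty closed sets, and put $c_{ab}=\min_{A_{a}\times B_{b}}I$. Then there are lower semicontinuous functions $\phi_{a},\psi_{b}\colon\R^{n}\to[0,\infty]$ such that:
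\begin{itemize}
\item[(i)] The closed sets $\tA_{a}=\{\phi_{a}=0\}$ cover $\R^{n}$, and so do the closed sets $\tB_{b}=\{\psi_{b}=0\}$.
\item[(ii)] $\min_{x,y\in\R^{n}}\big[\phi_{a}(x)+\psi_{b}(y)+I(x,y)\big]=c_{ab}$ for all $a,b$.
\item[(iii)] $\min_{x\in\R^{n}}\big[\phi_{a}(x)+\frac{1}{2}\vnorm{x}^{2}\big]=\frac{1}{2}\dist(0,A_{a})^{2}$ for all $a$, and likewise for $\psi_{b}$ and $B_{b}$.
\end{itemize}
In particular,
\begin{equation}\label{inherit}
I\geq c_{ab}\ \text{ on }\tA_{a}\times\tB_{b},\qquad\vnorm{x}\geq\dist(0,A_{a})\ \text{ on }\tA_{a},\qquad\vnorm{y}\geq\dist(0,B_{b})\ \text{ on }\tB_{b}.
\end{equation}
\end{lemma}
\begin{proof}
Fix an integer $L\geq1$. On seeing $X\in\R^{N}$, let player A choose uniformly among the symbols $a$ with $\dist(X/L,A_{a})\leq1/L$. Let player B do the same with the sets $B_{b}$. Call the resulting matrix $C^{L}$. Up to a factor $m^{2}$, the entry $C^{L}_{ab}$ is the probability that $X/L$ is within $1/L$ of $A_{a}$ and $Y/L$ is within $1/L$ of $B_{b}$. On this event $\sqrt{I(X/L,Y/L)}\geq\sqrt{c_{ab}}-O(1/L)$, since $\sqrt{I}$ is a norm. The event also contains a product of two balls of radius $1/L$ around a minimizer of $I$ on $A_{a}\times B_{b}$. So $C^{L}_{ab}=e^{-c_{ab}L^{2}+o(L^{2})}$, by \eqref{tail} and the formula for the density. By assumption there are $f^{L},g^{L}\in\cF_{n}$ with
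\begin{equation}\label{exponent}
\iint_{\R^{n}\times\R^{n}}f_{a}^{L}(Lx)\,g_{b}^{L}(Ly)\,e^{-L^{2}I(x,y)}\,\d x\,\d y=e^{-c_{ab}L^{2}+o(L^{2})}.
\end{equation}

Below, $U$ and $U'$ denote open balls in $\R^{n}$ with rational center and radius. Pass to a subsequence along which the limits
$$\phi_{a}(U)=\lim_{L\to\infty}-L^{-2}\log\int_{U}f_{a}^{L}(Lx)\,\d x\in[0,\infty]$$
exist for all $a$ and $U$, as do the corresponding limits $\psi_{b}(U)$ for $g^{L}$. These numbers increase when $U$ shrinks. Define $\phi_{a}(x)=\sup_{U\ni x}\phi_{a}(U)$ and $\psi_{b}(y)=\sup_{U\ni y}\psi_{b}(U)$. These functions are lower semicontinuous.

Since $\sum_{a}f_{a}^{L}=1$, we have $\min_{a}\phi_{a}(U)=0$ for every $U$. Given $x$, some fixed $a$ attains this minimum for arbitrarily small balls containing $x$, and then $\phi_{a}(x)=0$. The same holds for $\psi_{b}$, which proves (i).

Let $c_{ab}'$ be the infimum of the expression in (ii). It is attained, by lower semicontinuity and the growth of $I$. Restricting the integral \eqref{exponent} to $U\times U'\ni(x,y)$ gives
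$$c_{ab}\leq\phi_{a}(x)+\psi_{b}(y)+\sup_{U\times U'}I.$$
Shrinking $U$ and $U'$ shows that $c_{ab}\leq c_{ab}'$. Conversely, let $c<c_{ab}'$. Each $(x,y)$ lies in some $U\times U'$ with $\phi_{a}(U)+\psi_{b}(U')+\inf_{U\times U'}I>c$. Finitely many of these products cover the compact set $\{I\leq c\}$, and each contributes at most $e^{-cL^{2}+o(L^{2})}$ to \eqref{exponent}. By \eqref{tail}, so does the set $\{I>c\}$. Hence $c_{ab}\geq c$, proving (ii).

For (iii), take the minimum of (ii) over $b$. Use (i), the fact that the $B_{b}$ cover $\R^{N}$, and $\min_{y}I(x,y)=\vnorm{x}^{2}/2$.
\end{proof}

We need two elementary facts about $I$. For a unit vector $\theta$ and numbers $0<\alpha<\rho\beta$, define the open ball
\begin{equation}\label{balldef}
\begin{aligned}
\cB(\theta,\alpha,\beta)&=\{x\colon I(x,\beta\theta)<I(\alpha,\beta)\}\\
&=\{x\colon\vnorm{x}^{2}-\alpha^{2}<2\rho\beta(\ip{x}{\theta}-\alpha)\}.
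\end{aligned}
\end{equation}

\begin{lemma}[\textbf{Opposite Half Spaces}]\label{lemball}
Let $0<\alpha<\rho\beta$ and $\vnorm{\theta}=1$.
\begin{itemize}
\item[(i)] If $\ip{x}{\theta}\leq\alpha$ and $\ip{y}{\theta}\geq\beta$, then $I(x,y)\geq I(\alpha,\beta)$.
\item[(ii)] If $\alpha<t<\rho\beta$, then $t\theta\in\cB(\theta,\alpha,\beta)$.
\item[(iii)] If $\alpha$ is fixed, $\beta\to\infty$ and $\theta\to\overline{\theta}$, then each $x$ with $\ip{x}{\overline{\theta}}>\alpha$ eventually lies in $\cB(\theta,\alpha,\beta)$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $I(x,y)\geq I(\ip{x}{\theta},\ip{y}{\theta})$. The function $I$ is convex on $\R^{2}$, and at $(\alpha,\beta)$ its two partial derivatives have the signs of $\alpha-\rho\beta<0$ and $\beta-\rho\alpha>0$. This gives (i). Parts (ii) and (iii) follow from the second line of \eqref{balldef}.
\end{proof}

\begin{lemma}[\textbf{Angle Criterion}]\label{lemangle}
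Let $\theta,\theta'$ be unit vectors, let $r>0$, and let $s,s'\in(0,\pi/2)$. There exist $x,y$ with
$$I(x,y)<r^{2}/2,\qquad\ip{x}{\theta}\geq r\cos s,\qquad\ip{y}{\theta'}\geq r\cos s'$$
if and only if $\arccos(\rho\ip{\theta}{\theta'})<s+s'$. In that case all three inequalities can be made strict.
\end{lemma}
\begin{proof}
Make the invertible linear substitution $\zeta=\big(x,(y-\rho x)/\sqrt{1-\rho^{2}}\big)$. Then $I(x,y)=\vnorm{\zeta}^{2}/2$, $\ip{x}{\theta}=\ip{\zeta}{p}$ and $\ip{y}{\theta'}=\ip{\zeta}{q}$, where $p=(\theta,0)$ and $q=(\rho\theta',\sqrt{1-\rho^{2}}\,\theta')$. These are unit vectors at angle $\varphi=\arccos(\rho\ip{\theta}{\theta'})$. If the three inequalities hold, then $\zeta$ makes angles smaller than $s$ and $s'$ with $p$ and $q$, so $\varphi<s+s'$. Conversely, if $\varphi<s+s'$, some unit vector on the arc from $p$ to $q$ makes angles smaller than $s$ and $s'$ with them. Multiply it by a number slightly smaller than $r$.
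\end{proof}

\section{Proof of the Lower Bound}\label{seclower}

Put $k=m-5\geq2$, $N=k^{2}$ and $\omega=\arccos\rho\in(0,\pi/2)$. Throughout this section, $e=(i,j)$ and $e'=(i',j')$ range over $\{1,\ldots,k\}^{2}$.

\subsection{The Vectors}

\begin{lemma}[\textbf{A Nonsingular Configuration}]\label{lemgram}
There are numbers $s_{1},\ldots,s_{k}$ and $t_{1},\ldots,t_{k}$ in $(0,\omega)$, a basis $(\theta_{e})$ of $\R^{N}$ consisting of unit vectors, and $w,w'\in\R^{N}$ such that:
\begin{itemize}
\item[(i)] $\rho\ip{\theta_{e}}{\theta_{e'}}=\cos\big(\omega+\max(|s_{j}-s_{j'}|,|t_{i}-t_{i'}|)\big)$ for all $e,e'$.
\item[(ii)] $\ip{\theta_{e}}{w}$ depends only on $j$, $\ip{\theta_{e}}{w'}$ depends only on $i$, and $\vnorm{w},\vnorm{w'}\geq1$.
\item[(iii)] $w+w'+\sum_{e}\theta_{e}=0$.
\end{itemize}
\end{lemma}
\begin{proof}
We use the following fact twice. If a quadratic form $Q_{1}$ is positive semidefinite and $Q_{2}$ is positive definite on the kernel of $Q_{1}$, then $\kappa Q_{1}+Q_{2}$ is positive definite for all large $\kappa$. This follows from the compactness of the unit sphere.

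For $\kappa\geq k$, define the $N\times N$ matrix
$$H_{ee'}=\max(\kappa|j-j'|,|i-i'|)=\kappa|j-j'|+1_{\{j=j'\}}|i-i'|.$$
For $z\in\R^{k}$ let $Q(z)=-\sum_{l,l'}|l-l'|z_{l}z_{l'}$. If $\sum_{l}z_{l}=0$, then $Q(z)=2\sum_{l<k}(z_{1}+\cdots+z_{l})^{2}$, which is positive unless $z=0$. For $v=(v_{ij})\in\R^{N}$, put $\overline{v}_{j}=\sum_{i}v_{ij}$. Then
$$-v^{\top}Hv=\kappa Q(\overline{v})+\sum_{j=1}^{k}Q(v_{1j},\ldots,v_{kj}).$$
On the hyperplane $\sum_{e}v_{e}=0$, the form $Q(\overline{v})$ is positive semidefinite with kernel $\{\overline{v}=0\}$, and the last sum is positive definite on this kernel. So we may fix $\kappa$ such that $-H$ is positive definite on that hyperplane. By the same fact, $\kappa'\mathbf{1}\mathbf{1}^{\top}-(\tan\omega)H$ is positive definite for some $\kappa'$, where $\mathbf{1}$ is the all ones vector.

For small $\delta>0$, put $s_{j}=\delta\kappa j$, $t_{i}=\delta i$, $F(z)=\rho^{-1}\cos(\omega+\delta z)$ and $\Gamma_{ee'}=F(H_{ee'})$. Then $\Gamma$ has ones on its diagonal, and
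$$\delta^{-1}\Gamma=(\delta^{-1}-\kappa')\mathbf{1}\mathbf{1}^{\top}+\big(\kappa'\mathbf{1}\mathbf{1}^{\top}-(\tan\omega)H\big)+O(\delta).$$
So $\Gamma$ is positive definite for small $\delta$. Let $(\theta_{e})$ be a basis of $\R^{N}$ with Gram matrix $\Gamma$. This gives (i). The row sums of $\Gamma$ are
$$\sum_{e'}\Gamma_{ee'}=p_{j}+q_{i},\qquad p_{j}=k\sum_{j'\neq j}F(\kappa|j-j'|),\qquad q_{i}=\sum_{i'}F(|i-i'|).$$
As $\delta\to0$ we have $p_{j}\to k(k-1)$ and $q_{i}\to k$, so we may assume $p_{j},q_{i}\geq1$. Define $w$ and $w'$ by $\ip{\theta_{e}}{w}=-p_{j}$ and $\ip{\theta_{e}}{w'}=-q_{i}$. Then (ii) holds. The vector in (iii) is orthogonal to every $\theta_{e}$, so it is zero.
\end{proof}

\subsection{The Covers}\label{seccovers}

Fix the objects of Lemma \ref{lemgram}. Let $\Lambda$ be a large parameter, and put
$$M=2\Lambda/\rho,\qquad r_{1}=1,\qquad r_{2}=2/\rho,\qquad\sigma(z)=\rho z+\sqrt{(1-\rho^{2})(\Lambda^{2}-z^{2})}.$$
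By \eqref{I1}, $I(z,\sigma(z))=\Lambda^{2}/2$, and hence $\sigma(z)\leq\Lambda$. Define three levels of thresholds:
\begin{equation}\label{thresholds}
\begin{aligned}
\alpha_{1,e}&=r_{1}\cos s_{j},&\qquad\beta_{1,e}&=r_{1}\cos(\omega-s_{j}),\\
\alpha_{2,e}&=r_{2}\cos t_{i},&\beta_{2,e}&=r_{2}\cos(\omega-t_{i}),\\
\alpha_{3,e}&=\sigma(\beta_{1,e}),&\beta_{3,e}&=\sigma(\alpha_{2,e}).
\end{aligned}
\end{equation}
Note that $\alpha_{1,e},\beta_{1,e},\alpha_{3,e}$ depend only on $j$, while $\alpha_{2,e},\beta_{2,e},\beta_{3,e}$ depend only on $i$. The thresholds of level $1$ lie in $(\rho,r_{1})$, those of level $2$ lie in $(2,r_{2})$, and none of these depends on $\Lambda$. The thresholds of level $3$ tend to infinity with $\Lambda$, and we take $\Lambda$ so large that they lie in $(r_{2}/\rho,\Lambda]$.

Each player uses the $m=k+5$ symbols $0,1,2,3,*,[1],\ldots,[k]$. For $\ell\in\{0,1,2,3\}$, let
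$$A_{\ell}=\big\{x\in\R^{N}\colon\ip{x}{\theta_{e}}\geq\alpha_{\ell,e}\text{ for some }e,\ \text{ and }\ \ip{x}{\theta_{e}}\leq\alpha_{\ell+1,e}\text{ for all }e\big\},$$
where the first condition is omitted for $\ell=0$ and the second for $\ell=3$. Define $B_{\ell}$ in the same way, with $\beta$ in place of $\alpha$. The four sets $A_{\ell}$ are closed and cover $\R^{N}$. They are nonempty, since $0\in A_{0}$ and $\alpha_{\ell,e}\theta_{e}\in A_{\ell}$ for $\ell\geq1$. The same holds for the $B_{\ell}$. Finally, let
$$A_{[i]}=\{M\theta_{ij}\colon1\leq j\leq k\},\quad B_{[j]}=\{M\theta_{ij}\colon1\leq i\leq k\},\quad A_{*}=\{Mw\},\quad B_{*}=\{Mw'\}.$$
We record three properties of the sets $A_{a}$. The $B_{b}$ have them too, with $\beta$ in place of $\alpha$.
\begin{itemize}
\item[(P1)] If $0\leq a<\ell\leq3$ and $x\in A_{a}$, then $\ip{x}{\theta_{e}}\leq\alpha_{\ell,e}$ for all $e$.
\item[(P2)] The sets $A_{*},A_{[1]},\ldots,A_{[k]}$ have distance at least $M$ from the origin.
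\item[(P3)] For $\ell\in\{1,2\}$, every $A_{a}$ with $a\notin\{0,\ldots,\ell\}$ has distance more than $r_{\ell}$ from the origin.
\end{itemize}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem \ref{thmlower}]
Suppose that every $C\in\cS(N)$ has some $C'\in\cS(n)$ satisfying \eqref{multapprox}. We must show that $n\geq N$. For each large $\Lambda$, apply Lemma \ref{lemtransfer} to the covers of Section \ref{seccovers}, and keep the notation of that lemma.

\smallskip
\textbf{Step 1}. \emph{For each $e$ there is a unit vector $\eta_{e}\in\R^{n}$ with $M\eta_{e}\in\tA_{[i]}\cap\tB_{[j]}$.}

By \eqref{I2}, $c_{[i][j]}=M^{2}/(1+\rho)$. Let $(x,y)$ attain the corresponding minimum in Lemma \ref{lemtransfer}(ii), and write $\phi=\phi_{[i]}(x)$ and $\psi=\psi_{[j]}(y)$. By \eqref{I2} again,
$$\frac{M^{2}}{1+\rho}=\frac{(\phi+\frac{1}{2}\vnorm{x}^{2})+(\psi+\frac{1}{2}\vnorm{y}^{2})}{1+\rho}+\frac{\rho(\phi+\psi)}{1+\rho}+\frac{\rho\vnorm{x-y}^{2}}{2(1-\rho^{2})}.$$
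By Lemma \ref{lemtransfer}(iii), each of the two brackets in the first numerator is at least $M^{2}/2$. Hence $\phi=\psi=0$, $x=y$ and $\vnorm{x}=M$. Put $\eta_{e}=x/M$.

\smallskip
\textbf{Step 2}. \emph{For every $e$, the following sets are disjoint:}
\begin{equation}\label{avoid}
\begin{aligned}
&\tA_{0}\ \text{ and }\ \cB(\eta_{e},\alpha_{1,e},M),&\qquad&\tB_{0}\ \text{ and }\ \cB(\eta_{e},\beta_{1,e},\alpha_{3,e}),\\
&\tA_{0}\cup\tA_{1}\ \text{ and }\ \cB(\eta_{e},\alpha_{2,e},\beta_{3,e}),&&\tB_{0}\cup\tB_{1}\ \text{ and }\ \cB(\eta_{e},\beta_{2,e},M).
\end{aligned}
\end{equation}

Let $\ell\in\{1,3\}$ and $0\leq a<\ell$. Since $\alpha_{\ell,e}$ depends only on $j$, (P1) and Lemma \ref{lemball}(i) give $c_{a[j]}\geq I(\alpha_{\ell,e},M)$. As $M\eta_{e}\in\tB_{[j]}$, it follows from \eqref{inherit} and \eqref{balldef} that $\tA_{a}$ is disjoint from $\cB(\eta_{e},\alpha_{\ell,e},M)$. The case $\ell=1$ is the first claim in \eqref{avoid}.

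The case $\ell=3$ and Lemma \ref{lemball}(ii) show that $t\eta_{e}\notin\tA_{0}\cup\tA_{1}\cup\tA_{2}$ for $\alpha_{3,e}<t<\rho M$. By (P2) and \eqref{inherit}, these points are not in $\tA_{*}$ or in any $\tA_{[i']}$. The sets $\tA_{a}$ cover $\R^{n}$, so the points lie in $\tA_{3}$. Since $\tA_{3}$ is closed,
\begin{equation}\label{relay}
\alpha_{3,e}\eta_{e}\in\tA_{3}.
\end{equation}
Now let $x\in A_{3}$ and $y\in B_{0}$. For some $e'$ we have $\ip{x}{\theta_{e'}}\geq\alpha_{3,e'}$ and $\ip{y}{\theta_{e'}}\leq\beta_{1,e'}$. By Lemma \ref{lemball}(i), $I(x,y)\geq I(\beta_{1,e'},\alpha_{3,e'})=\Lambda^{2}/2$. Thus
$$c_{30}\geq\Lambda^{2}/2=I(\beta_{1,e},\alpha_{3,e}).$$
Together with \eqref{relay} and \eqref{inherit}, this gives the second claim in \eqref{avoid}.

For the other two claims, exchange the players. Since $\beta_{2,e}$ and $\beta_{3,e}$ depend only on $i$, the set $\tB_{b}$ is disjoint from $\cB(\eta_{e},\beta_{\ell,e},M)$ whenever $\ell\in\{2,3\}$ and $0\leq b<\ell$. The case $\ell=2$ is the fourth claim. The case $\ell=3$ gives $\beta_{3,e}\eta_{e}\in\tB_{3}$, as above. Finally, (P1) and Lemma \ref{lemball}(i) give $c_{a3}\geq\Lambda^{2}/2=I(\alpha_{2,e},\beta_{3,e})$ for $a\in\{0,1\}$, which yields the third claim.

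\smallskip
\textbf{Step 3}. \emph{There are $\xi,\xi'\in\R^{n}$ such that, for all $e$,}
\begin{equation}\label{anchor}
\begin{gathered}
\vnorm{\xi}\leq\vnorm{w},\qquad\vnorm{\xi'}\leq\vnorm{w'},\qquad\ip{\xi}{\xi'}\leq\ip{w}{w'},\\
\ip{\eta_{e}}{\xi}\leq\ip{\theta_{e}}{w},\qquad\ip{\eta_{e}}{\xi'}\leq\ip{\theta_{e}}{w'}.
\end{gathered}
\end{equation}

By Lemma \ref{lemtransfer}(iii), we can choose $\xi$ and $\xi'$ with
$$\phi_{*}(M\xi)=\tfrac{1}{2}M^{2}(\vnorm{w}^{2}-\vnorm{\xi}^{2}),\qquad\psi_{*}(M\xi')=\tfrac{1}{2}M^{2}(\vnorm{w'}^{2}-\vnorm{\xi'}^{2}).$$
These values are nonnegative, which gives the two bounds on the norms. By Lemma \ref{lemgram}(ii), $c_{*[j]}=I(Mw,M\theta_{e})$. So Lemma \ref{lemtransfer}(ii) gives
$$\phi_{*}(M\xi)+I(M\xi,M\eta_{e})\geq I(Mw,M\theta_{e}).$$
By \eqref{I1}, this says $\vnorm{\eta_{e}-\rho\xi}\geq\vnorm{\theta_{e}-\rho w}$. Squaring and using $\vnorm{\xi}\leq\vnorm{w}$ gives $\ip{\eta_{e}}{\xi}\leq\ip{\theta_{e}}{w}$. The bound on $\ip{\eta_{e}}{\xi'}$ is symmetric. Similarly, the inequality
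$$\phi_{*}(M\xi)+\psi_{*}(M\xi')+I(M\xi,M\xi')\geq c_{**}=I(Mw,Mw')$$
simplifies to
$$\rho(\vnorm{\xi}^{2}+\vnorm{\xi'}^{2})-2\ip{\xi}{\xi'}\geq\rho(\vnorm{w}^{2}+\vnorm{w'}^{2})-2\ip{w}{w'}.$$
Hence $\ip{\xi}{\xi'}\leq\ip{w}{w'}$.

The vectors $\eta_{e},\xi,\xi'$ depend on $\Lambda$, but they stay bounded. Let $\Lambda\to\infty$ along a sequence on which they converge, to $\overline{\eta}_{e},\overline{\xi},\overline{\xi}'$ say. The limits also satisfy \eqref{anchor}.

\smallskip
\textbf{Step 4}. \emph{For all $e,e'$ we have $\ip{\overline{\eta}_{e}}{\overline{\eta}_{e'}}\leq\ip{\theta_{e}}{\theta_{e'}}$.}

Let $\ell\in\{1,2\}$. By \eqref{thresholds}, the sum of the angles $\arccos(\alpha_{\ell,e}/r_{\ell})$ and $\arccos(\beta_{\ell,e'}/r_{\ell})$ is
$$\omega_{1}(e,e')=\omega+s_{j}-s_{j'}\quad\text{if }\ell=1,\qquad\omega_{2}(e,e')=\omega+t_{i}-t_{i'}\quad\text{if }\ell=2.$$
By Lemma \ref{lemgram}(i),
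\begin{equation}\label{maxangle}
\arccos(\rho\ip{\theta_{e}}{\theta_{e'}})=\max_{\ell\in\{1,2\}}\max\big(\omega_{\ell}(e,e'),\,\omega_{\ell}(e',e)\big).
\end{equation}
If $x\in A_{\ell}$ and $y\in B_{\ell}$, then $\ip{x}{\theta_{e}}\geq\alpha_{\ell,e}$ and $\ip{y}{\theta_{e'}}\geq\beta_{\ell,e'}$ for some $e,e'$. So \eqref{maxangle} and Lemma \ref{lemangle} give $c_{\ell\ell}\geq r_{\ell}^{2}/2$.

Suppose that $\arccos(\rho\ip{\overline{\eta}_{e}}{\overline{\eta}_{e'}})<\omega_{\ell}(e,e')$ for some $\ell,e,e'$. By Lemma \ref{lemangle} there are $x,y\in\R^{n}$, not depending on $\Lambda$, with
$$I(x,y)<r_{\ell}^{2}/2,\qquad\ip{x}{\overline{\eta}_{e}}>\alpha_{\ell,e},\qquad\ip{y}{\overline{\eta}_{e'}}>\beta_{\ell,e'}.$$
In each ball in \eqref{avoid}, the last parameter tends to infinity with $\Lambda$. So for large $\Lambda$ in our sequence, Lemma \ref{lemball}(iii) shows that $x\notin\tA_{a}$ and $y\notin\tB_{a}$ for $0\leq a<\ell$. By \eqref{I1}, $\vnorm{x},\vnorm{y}<r_{\ell}$, so (P3) and \eqref{inherit} exclude every symbol outside $\{0,\ldots,\ell\}$. Therefore $x\in\tA_{\ell}$ and $y\in\tB_{\ell}$. Then $I(x,y)\geq c_{\ell\ell}\geq r_{\ell}^{2}/2$, a contradiction.

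So $\arccos(\rho\ip{\overline{\eta}_{e}}{\overline{\eta}_{e'}})\geq\omega_{\ell}(e,e')$ for both values of $\ell$ and both orders of $e,e'$. The claim now follows from \eqref{maxangle}.

\smallskip
\textbf{Step 5}. Expand both squares below, and compare them term by term using Steps 3 and 4. By Lemma \ref{lemgram}(iii),
$$0\leq\Big\|\overline{\xi}+\overline{\xi}'+\sum_{e}\overline{\eta}_{e}\Big\|^{2}\leq\Big\|w+w'+\sum_{e}\theta_{e}\Big\|^{2}=0.$$
So every one of these comparisons is an equality. In particular, the vectors $\overline{\eta}_{e}\in\R^{n}$ have the same Gram matrix as the basis $(\theta_{e})$ of $\R^{N}$. They are therefore linearly independent, and $n\geq N$.
\end{proof}

\section{Approximate Simulation}\label{secapprox}

In this section $K$ denotes an absolute constant that may change from line to line. We use the Hermite expansion and Nelson's hypercontractive inequality \cite{nelson73}, which states that $\vnorm{T_{\sqrt{\sigma}}h}_{L_{2}}\leq\vnorm{h}_{L_{1+\sigma}}$ for $0\leq\sigma\leq1$, with $T_{1}$ the identity. See \cite[Chapter 11]{odonnell14} for both.

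\begin{lemma}[\textbf{Relative Error of a Random Projection}]\label{lemvar}
Let $d\geq2$. Let $\Pi$ be an $n\times d$ matrix of independent standard Gaussians, and let $V$ be an independent, uniformly random $d\times2$ matrix with orthonormal columns. Let $h\colon\R^{n\times2}\to[0,1]$ have Gaussian mean $p>0$, and put $Q=\E[h(\Pi V)\,|\,\Pi]$. Then
$$\E\abs{Q-p}\leq\frac{K}{\sqrt{d}}\,p\,\big(1+\log(1/p)\big).$$
\end{lemma}
\begin{proof}
Put $\ell=1+\log(1/p)$. For fixed $V$, the matrix $\Pi V$ is standard Gaussian, so $\E Q=p$ and $\E\abs{Q-p}\leq2p$. We may therefore assume $\ell\leq\sqrt{d}$.

Let $V'$ be an independent copy of $V$, and let $\eta\leq1$ be the operator norm of $V^{\top}V'$. Given $V$ and $V'$, the matrices $\Pi V$ and $\Pi V'$ are jointly Gaussian, with cross covariance $V^{\top}V'$ in each row and none between different rows. Let $W_{k}$ be the squared norm of the degree $k$ Hermite component of $h$. In the conditional covariance of $h(\Pi V)$ and $h(\Pi V')$, components of different degrees are uncorrelated, and degree $k$ contributes at most $\eta^{k}W_{k}$. The contribution of degree $1$ is linear in $V^{\top}V'$, so it has mean zero. Hence
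$$\operatorname{Var}Q\leq\E\sum_{k\geq2}\eta^{k}W_{k}.$$
For $0\leq\sigma\leq1$, hypercontractivity gives $\sum_{k}\sigma^{k}W_{k}\leq p^{2/(1+\sigma)}\leq p^{2}e^{2\sigma\ell}$. With $\sigma=\max(\eta,1/\ell)$, we get
$$\sum_{k\geq2}\eta^{k}W_{k}\leq(\eta/\sigma)^{2}p^{2}e^{2\sigma\ell}\leq\eta^{2}\ell^{2}p^{2}e^{2+2\eta\sqrt{d}}.$$
Each entry of $V^{\top}V'$ is distributed as one coordinate of a uniformly random unit vector in $\R^{d}$. So its absolute value exceeds $t$ with probability at most $2e^{-dt^{2}/2}$ \cite{ball97}. Hence $\P(\eta\sqrt{d}>t)\leq8e^{-t^{2}/8}$, and $\E\,\eta^{2}e^{2\eta\sqrt{d}}\leq K/d$. We conclude that $\operatorname{Var}Q\leq Kp^{2}\ell^{2}/d$.
\end{proof}

\begin{lemma}[\textbf{Dependence on the Correlation}]\label{lemlip}
For $f,g\in\cF_{n}$ and $r,r'\in(-1,1)$,
$$\vnorm{C_{r}(f,g)-C_{r'}(f,g)}_{1}\leq4(\log m)\abs{\artanh r-\artanh r'}.$$
\end{lemma}
\begin{proof}
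Let $0<r<1$ and $x\in\R^{n}$, and let $G$ be a standard Gaussian vector. Put $\chi_{i}=f_{i}(\sqrt{r}\,x+\sqrt{1-r}\,G)$ and $p_{i}=\E\chi_{i}$. Then
$$\nabla T_{\sqrt{r}}f_{i}(x)=\sqrt{r/(1-r)}\;\E[G\chi_{i}].$$
If $p_{i}>0$, Jensen's inequality gives $\exp(\ip{z}{\E[G\chi_{i}]}/p_{i})\leq e^{\vnorm{z}^{2}/2}/p_{i}$ for all $z\in\R^{n}$. Taking $z=\E[G\chi_{i}]/p_{i}$ yields the level one inequality $\vnorm{\E[G\chi_{i}]}\leq p_{i}\sqrt{2\log(1/p_{i})}$. By concavity, these bounds sum to at most $\sqrt{2\log m}$. The same holds for $g$. The Hermite expansion gives
$$\frac{\d}{\d r}C_{r}(f,g)_{ij}=\frac{1}{r}\int\ip{\nabla T_{\sqrt{r}}f_{i}}{\nabla T_{\sqrt{r}}g_{j}}\,\d\gamma_{n},$$
and therefore
$$\Big\|\frac{\d}{\d r}C_{r}(f,g)\Big\|_{1}\leq\frac{2\log m}{1-r}\leq\frac{4\log m}{1-r^{2}}.$$
Replacing $g(y)$ by $g(-y)$ gives the final bound for $r<0$ as well. Now integrate in $r$.
\end{proof}

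\begin{proof}[Proof of Theorem \ref{thmapprox}]
By enlarging $K$ we may assume $d\geq4$. By Theorem \ref{thmupper}, $C=C_{\rho}(f,g)$ for some $n$ and $f,g\in\cF_{n}$. Let $X,Y$ be $\rho$-correlated standard Gaussian vectors in $\R^{d}$, and let $\Pi$ be an independent matrix as in Lemma \ref{lemvar}. Following \cite{ghazi18}, put
$$C^{\Pi}=\E\Big[f\big(\Pi X/\vnorm{X}\big)\,g\big(\Pi Y/\vnorm{Y}\big)^{\top}\,\Big|\,\Pi\Big].$$
Then $C^{\Pi}\in\cS(d)$ for every $\Pi$, so it suffices to bound $\E\vnorm{C^{\Pi}-C}_{1}$.

Let $r=\ip{X}{Y}/(\vnorm{X}\vnorm{Y})$. By rotation invariance, given $r$, the pair $(X/\vnorm{X},Y/\vnorm{Y})$ has the law of $(V_{1},rV_{1}+\sqrt{1-r^{2}}\,V_{2})$, where $V_{1},V_{2}$ are the columns of $V$. For fixed $r$, apply Lemma \ref{lemvar} to the functions
$$h_{ij}(z_{1},z_{2})=f_{i}(z_{1})\,g_{j}\big(rz_{1}+\sqrt{1-r^{2}}\,z_{2}\big).$$
Their means $p_{ij}=C_{r}(f,g)_{ij}$ form a probability distribution, so
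$$\sum_{i,j}p_{ij}\big(1+\log(1/p_{ij})\big)\leq1+2\log m.$$
(Entries with $p_{ij}=0$ contribute no error.) Sum over $i,j$, average over $r$, and use Lemma \ref{lemlip} to get
\begin{equation}\label{total}
\E\vnorm{C^{\Pi}-C}_{1}\leq\frac{K(1+2\log m)}{\sqrt{d}}+4(\log m)\,\E\abs{\artanh r-\artanh\rho}.
\end{equation}

It remains to bound the last expectation by $K/\sqrt{d}$, uniformly in $\rho$. This is the classical variance stabilization of the sample correlation, and we include a proof. Write $Y=\rho X+\sqrt{1-\rho^{2}}\,G$, with $G$ standard Gaussian and independent of $X$. Let $\zeta=\ip{G}{X}/\vnorm{X}$, and let $S$ be the length of the component of $G$ orthogonal to $X$. Then $\zeta$ is standard Gaussian, while $\vnorm{X}^{2}$ and $S^{2}$ are chi-square variables with $d$ and $d-1$ degrees of freedom. We have
$$\frac{r}{\sqrt{1-r^{2}}}=\frac{\rho}{\sqrt{1-\rho^{2}}}\cdot\frac{\vnorm{X}}{S}+\frac{\zeta}{S}.$$
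Now $\artanh r=\arsinh(r/\sqrt{1-r^{2}})$. The function $\arsinh$ is $1$-Lipschitz, and it satisfies $|\arsinh(tz)-\arsinh z|\leq|\log t|$ for all $t>0$ and $z\in\R$. Hence
$$\abs{\artanh r-\artanh\rho}\leq\frac{|\zeta|}{S}+\Big|\log\frac{\vnorm{X}}{S}\Big|\leq\frac{|\zeta|}{S}+\big|\vnorm{X}-S\big|\Big(\frac{1}{S}+\frac{1}{\vnorm{X}}\Big).$$
Here $\E S^{-2}=1/(d-3)$, $\E\vnorm{X}^{-2}=1/(d-2)$ and $\E(\vnorm{X}-S)^{2}\leq K$. By the Cauchy-Schwarz inequality, the right side has mean at most $K/\sqrt{d}$. So \eqref{total} is at most $K(\log m)/\sqrt{d}$, and some choice of $\Pi$ gives the required $C'$.
\end{proof}

\begin{thebibliography}{HNP{\etalchar{+}}21}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[Bal97]{ball97} K. Ball, \emph{An elementary introduction to modern convex geometry}, Flavors of Geometry, MSRI Publications 31, Cambridge University Press, 1997.

\bibitem[BBJ17]{barchiesi17} M. Barchiesi, A. Brancolini and V. Julin, \emph{Sharp dimension free quantitative estimates for the Gaussian isoperimetric inequality}, Ann. Probab. \textbf{45} (2017).

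\bibitem[Bor85]{borell85} C. Borell, \emph{Geometric bounds on the Ornstein-Uhlenbeck velocity process}, Z. Wahrsch. Verw. Gebiete \textbf{70} (1985).

\bibitem[Con82]{connelly82} R. Connelly, \emph{Rigidity and energy}, Invent. Math. \textbf{66} (1982).

\bibitem[DMN17]{de17} A. De, E. Mossel and J. Neeman, \emph{Noise stability is computable and low dimensional}, arXiv:1701.01483, 2017.

\bibitem[DMN18]{de18} A. De, E. Mossel and J. Neeman, \emph{Non interactive simulation of correlated distributions is decidable}, SODA 2018, 2728--2746.

\bibitem[DWW51]{dww51} A. Dvoretzky, A. Wald and J. Wolfowitz, \emph{Relations among certain ranges of vector measures}, Pacific J. Math. \textbf{1} (1951).

\bibitem[DZ98]{dembo98} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, second edition, Springer, 1998.

\bibitem[GKR18]{ghazi18} B. Ghazi, P. Kamath and P. Raghavendra, \emph{Dimension reduction for polynomials over Gaussian space and applications}, CCC 2018; arXiv:1708.03808.

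\bibitem[GKS16]{ghazi16} B. Ghazi, P. Kamath and M. Sudan, \emph{Decidability of non-interactive simulation of joint distributions}, FOCS 2016, 545--554.

\bibitem[Hei22]{heilman22} S. Heilman, \emph{Hyperstable sets with voting and algorithmic hardness applications}, arXiv:2209.11216, 2022.

\bibitem[HNPTW21]{hwang21} Y. Hwang, J. Neeman, O. Parekh, K. Thompson and J. Wright, \emph{Unique Games hardness of Quantum Max-Cut, and a conjectured vector-valued Borell's inequality}, arXiv:2111.01254, 2021.

\bibitem[HT20]{ht20} S. Heilman and A. Tarter, \emph{Three candidate plurality is stablest for small correlations}, arXiv:2011.05583, 2020.

\bibitem[HT22]{ht22} S. Heilman and A. Tarter, \emph{Dimension-free noninteractive simulation from Gaussian sources}, arXiv:2202.09309, 2022. Statement numbers refer to the arXiv version.

\bibitem[KA16]{kamath16} S. Kamath and V. Anantharam, \emph{On non-interactive simulation of joint distributions}, IEEE Trans. Inform. Theory \textbf{62} (2016).

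\bibitem[MN22]{milman22} E. Milman and J. Neeman, \emph{The Gaussian double-bubble and multi-bubble conjectures}, Ann. of Math. \textbf{195} (2022).

\bibitem[MR15]{mcgonagle15} M. McGonagle and J. Ross, \emph{The hyperplane is the only stable, smooth solution to the isoperimetric problem in Gaussian space}, Geom. Dedicata \textbf{178} (2015).

\bibitem[Nel73]{nelson73} E. Nelson, \emph{The free Markoff field}, J. Funct. Anal. \textbf{12} (1973).

\bibitem[O'D14]{odonnell14} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem[Wan26]{wang26} H. Wang, \emph{Polynomial sample complexity of noninteractive simulation over finite alphabets}, arXiv:2611.11974, 2026.

\bibitem[Wit75]{wits75} H. S. Witsenhausen, \emph{On sequences of pairs of dependent random variables}, SIAM J. Appl. Math. \textbf{28} (1975).

\end{thebibliography}

\end{document}
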